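\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\allowdisplaybreaks

\begin{document}

\title[Integration of Lipschitz vector fields]{Integration of Lipschitz vector fields for compact Lie group actions on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ act on a $C^*$-algebra. We show that every $^*$-derivation from the $G$-finite elements into the Lipschitz elements is closable, and that its closure generates a one-parameter automorphism group. In particular this holds for every $^*$-derivation of the algebra of $G$-finite elements, which answers a question posed by Bratteli and Goodman in 1985. The proof rests on a Bernstein inequality for arbitrary derivations in the presence of an ergodic action.
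\end{abstract}

\maketitle

\section{Introduction}

An action of a Lie group $G$ on a $C^*$-algebra $A$ provides a substitute for a differentiable structure, and derivations defined on the regular elements of the action then play the role of vector fields. The study of these noncommutative vector fields was pursued in the 1980s by Bratteli, Elliott, Evans, Goodman, Jorgensen, Kishimoto, Robinson, and others (see \cite{Bra} for an account), a basic problem being to decide when they integrate to flows. For compact $G$ the natural domain is the algebra $A_F$ of $G$-finite elements, that is, those whose orbits span finite-dimensional spaces. Bratteli and Goodman \cite{BG} asked whether, for a compact Lie group $G$, every $^*$-derivation $\delta:A_F\to A_F$ is a {\em pregenerator}, meaning that it is closable and its closure generates a strongly continuous one-parameter group of $^*$-automorphisms.

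Generation theorems are known under several kinds of additional hypotheses. For closed derivations which commute with the action, Goodman and Jorgensen \cite{GJ} treated ergodic actions, while Bratteli and Jorgensen \cite{BJ} and Ikunishi \cite{Iku} treated derivations vanishing on the fixed point algebra when the group is Abelian or the fixed point algebra is central. Derivations which need not commute with the action were studied in \cite{BEJ}, with noncommutative tori as the leading example, and in \cite{BGJ,BG,BE} under conditions on the spectral subspaces. For commutative $A$, derivations defined on the smooth elements were integrated in \cite{BDGR}, where one has the benefit of integral curves in the spectrum. To our knowledge the question for general actions has remained open.

We give here an affirmative answer, and under a much weaker hypothesis on the range. It is enough that $\delta$ map $A_F$ into the elements of finite Lipschitz seminorm, the seminorm being the one associated to the action as in Rieffel's work \cite{Rie} (Theorem~\ref{T-main}). Nothing is assumed about the algebra, the action, or the growth of $\delta$ along the spectral subspaces. The result may be regarded as a noncommutative Cauchy--Lipschitz theorem. It becomes false if ``Lipschitz'' is replaced by ``H\"older'' with any exponent less than one, and also if $G$ is allowed to be an arbitrary compact group (Examples~\ref{E-Holder} and \ref{E-nonLie}).

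There are two difficulties. The first is present even for ergodic actions, where one needs to know that a derivation is an operator of order one. We prove this in the form of a Bernstein inequality, whose source is the fact that a large frequency can always be lowered upon multiplying by an element of bounded frequency. The second is that for general actions a derivation need not have finite order at all (Example~\ref{E-fast}). As is customary in the subject (cf.\ \cite{Bra}), we subtract a bounded derivation so as to annihilate the fixed point algebra. We then solve the evolution equation approximately in corners with finite-dimensional fixed point algebra. The estimates are not uniform over these corners, but the solutions can be drawn from one countable list of formulas, and this permits us to patch them together by a category argument.

Section~\ref{S-fields} contains notation, preliminary facts, and examples. The Bernstein inequality is established in Section~\ref{S-Bernstein} and applied in Section~\ref{S-approx} to construct approximate solutions when the fixed point algebra is finite-dimensional. The two subsections of Section~\ref{S-bidual} deal with the bounded perturbation and with the corners, respectively, and in Section~\ref{S-generation} we prove the main theorem.

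Throughout, $G$ is a compact Lie group of dimension $d$, not necessarily connected, with normalized Haar measure $dg$. Actions are strongly continuous and are all denoted by $\alpha$. Our $C^*$-algebras need not be unital or separable. We write $A^G$ for the fixed point algebra and $E=\int\alpha_g\,dg$ for the faithful conditional expectation onto it. The letter $C$ stands for constants which may change from line to line.

\section{Lipschitz vector fields}\label{S-fields}

Fix an $\Ad$-invariant inner product on the Lie algebra $\mathfrak g$, with orthonormal basis $Z_1,\dots,Z_d$, and give $G$ the corresponding bi-invariant Riemannian metric. Set $\ell(g)=\min(1,\dist(g,e))$, distinct components being at infinite distance. Let $G$ act on a $C^*$-algebra $A$.

\begin{notation}
For $f\in L^1(G)$ we write $\alpha(f)=\int f(g)\alpha_g\,dg$. On $A_F$ we define
$$ \nabla_Z=-\sqrt{-1}\,d\alpha(Z)\quad(Z\in\mathfrak g),\qquad \nabla_i=\nabla_{Z_i},\qquad \Delta=\sum_i\nabla_i^2 . $$
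On the isotypic subspace of an irreducible representation $\pi$ the operator $\Delta$ is a scalar $|\pi|^2$, and we call $|\pi|\geq0$ the {\bf frequency} of $\pi$. We denote by $A(r)$ the sum of the isotypic subspaces of frequency at most $r$ and by $\Pi_r$ the canonical projection onto it, and we set $c(r)=\sum_{|\pi|\leq r}(\dim\pi)^2$.
\end{notation}

Thus $A_F=\bigcup_rA(r)$, and $c(r)\leq C(1+r)^d$ by Weyl's law. The spaces $A(r)$ are closed and self-adjoint, and the triangle inequality for the seminorm $(\sum_i\|\nabla_i\xi\|^2)^{1/2}$ on a tensor product of unitary representations shows that $A(r)A(s)\subset A(r+s)$. Since $\Pi_r=\alpha(f)$ for a function with $\|f\|_2^2=c(r)$, the Cauchy--Schwarz inequality gives the Pimsner--Popa type estimate
\begin{equation}\label{PP}
a^*a\leq c(r)E(a^*a)\qquad(a\in A(r)).
\end{equation}
We will also use the following observation. If $x_1,\dots,x_k$ is a basis of a finite-dimensional invariant subspace which is orthonormal for an invariant inner product, then each $\alpha_g$ transforms it by a unitary matrix, and so the maps $a\mapsto\sum x_i^*ax_i$ and $a\mapsto\sum x_iax_i^*$ are equivariant.

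The closure of $-\Delta$ generates the contraction semigroup $\alpha(h_t)$, where $h_t$ is the heat kernel of $G$. Its domain will be written $D(\Delta)$.

\begin{notation}
Fix a smooth even real function $p$ which equals $1$ on $[-1,1]$ and vanishes off $(-2,2)$. For $n\geq0$ we set $P_n=p(2^{-n}\Delta^{1/2})$ and $Q_n=P_n-P_{n-1}$, with $P_{-1}=0$.
\end{notation}

Both $P_n$ and $Q_n$ map $A$ into $A(2^{n+1})$, and we have $P_nP_m=P_n$ for $m>n$ and $P_nQ_m=0$ for $m\geq n+2$. Recall that if $\psi$ is smooth, even, and compactly supported then $\psi(2^{-n}\Delta^{1/2})=\alpha(\psi_n)$, where the kernels satisfy $|\psi_n(g)|\leq C_k2^{nd}(1+2^n\dist(g,e))^{-k}$ for every $k$ (see for example \cite[Sect.\ 3]{CKP}). In particular
\begin{equation}\label{kernel}
\sup_{n\geq0}\int|\psi_n(g)|\,(1+2^n\ell(g))\,dg<\infty .
\end{equation}
Hence the $P_n$ are uniformly bounded and converge strongly to the identity.

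\begin{definition}
For $a\in A$ set $L(a)=\sup_{g\neq e}\|\alpha_g(a)-a\|/\ell(g)$. By a {\bf Lipschitz vector field} on $A$ we mean a $^*$-derivation $\delta:A_F\to A$ such that $L(\delta(a))<\infty$ for all $a\in A_F$.
\end{definition}

Every $^*$-derivation from $A_F$ to itself is a Lipschitz vector field. Applying (\ref{kernel}) to the functions $p(s)$ and $(p(s)-p(2s))/s^2$ we obtain
\begin{equation}\label{Jackson}
\|a-P_na\|\leq C2^{-n}L(a),\qquad \|Q_{n+1}b\|\leq C4^{-n}\|\Delta b\|
\end{equation}
for $n\geq0$, $a\in A$, and $b\in D(\Delta)$.

\begin{proposition}\label{P-bounded}
If $\delta$ is a Lipschitz vector field then for each $r$ there is a $C_r$ such that $\|\delta(a)\|+L(\delta(a))\leq C_r\|a\|$ for all $a\in A(r)$.
\end{proposition}

\begin{proof}
Let $\pi$ be an irreducible unitary representation on $\mathbb C^k$, and let $G$ act on $A\otimes M_{k+1}$ by $\alpha\otimes\Ad(1\oplus\pi)$, with matrix units indexed from $0$ to $k$. The fixed point algebra is a $C^*$-algebra contained in $A_F\otimes M_{k+1}$. By Ringrose's theorem that derivations from a $C^*$-algebra into a Banach bimodule are bounded \cite{Rin}, $\delta\otimes\mathrm{id}$ is bounded on it. If $a$ is $\pi$-isotypic then
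$$ a=k\sum_{i=1}^k\int\overline{\pi_{ii}(g)}\,\alpha_g(a)\,dg=k\sum_{i=1}^kE(a\otimes e_{0i})_{0i} , $$
and so $\delta$ is bounded on each isotypic subspace, and hence on $A(r)$. The bound on $L(\delta(a))$ follows by applying the uniform boundedness principle to the operators $(\alpha_g-\mathrm{id})\delta/\ell(g)$.
\end{proof}

The following examples indicate what can and cannot be expected.

\begin{example}[fields of infinite order]\label{E-fast}
Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ act on the $c_0$-direct sum $A=\bigoplus_{n\geq1}C(\mathbb T)$ by rotating the $n$th circle with speed $n$, and let $\delta$ be given on the $n$th summand by $e^n\sin x\,\frac{d}{dx}$. An element of $A(r)$ is constant on the $n$th circle for $n>r$, so that $\delta$ maps $A_F$ into itself. Its norm on $A(r)$ grows exponentially in $r$, and so it has no continuous extension to the smooth elements.
\end{example}

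\begin{example}[H\"older fields]\label{E-Holder}
Suppose that a vector field $\delta$ on the trigonometric polynomials of a compact group has distinct integral curves $\gamma,\tilde\gamma$ on $[0,\infty)$ with the same initial point. The functional
$$ f\mapsto\int_0^\infty e^{-\mu t}\big(f(\gamma(t))-f(\tilde\gamma(t))\big)\,dt $$
annihilates the range of $\mu-\delta$ and is nonzero for some $\mu>0$, so that $\delta$ is not a pregenerator. This applies to $|\sin x|^\theta\frac{d}{dx}$ on $\mathbb T$ for each $0<\theta<1$.
\end{example}

\begin{example}[the infinite torus]\label{E-nonLie}
Let $x_1(t)$ be a nonzero smooth real function supported in $[1,2]$, and define recursively $c_n=2\sup|\dot x_n|$ and $x_{n+1}=\arcsin(\dot x_n/c_n)$. The field $\sum_nc_n\sin(x_{n+1})\,\partial/\partial x_n$ maps the trigonometric polynomials on $\mathbb T^{\mathbb N}$ into themselves. Both $(x_n(t))_n$ and the constant $0$ are integral curves, and so it is not a pregenerator.
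\end{example}

\section{A Bernstein inequality for derivations}\label{S-Bernstein}

\subsection{Ergodic actions}

In this subsection $B$ is a unital $C^*$-algebra with $B^G=\mathbb C1$. By the theorem of H{\o}egh-Krohn, Landstad, and St{\o}rmer \cite{HLS}, the invariant state $\tau$ is a trace and each irreducible $\pi$ occurs with multiplicity at most $\dim\pi$. Thus $d_B(r):=\dim B(r)\leq c(r)$. We use the inner product $\ip xy=\tau(y^*x)$, with norm $\|\cdot\|_2$ and completion $L^2(B)$. For an orthonormal basis $(x_i)$ of $B(r)$ ergodicity gives
\begin{equation}\label{frame}
\sum_ix_i^*x_i=\sum_ix_ix_i^*=d_B(r)1 .
\end{equation}
The frequency of an irreducible invariant subspace $W\subset B_F$ is written $|W|$.

\begin{lemma}\label{L-descent}
There is an integer $m\geq1$ with the following property. For every irreducible invariant subspace $W\subset B_F$ with $|W|>m$ there are $x\in W$ and $u\in B(m)$ such that $\|x\|_2=1$, $\|u\|\leq1$, and
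$$ \|\Pi_{|W|-1/m}(ux)\|_2\geq1/m . $$
\end{lemma}

\begin{proof}
Suppose not, and let $W_n$ be a counterexample for $m=n$, with frequency $R_n>n$. Take a highest weight vector $x_n$, with $\|x_n\|_2=1$, in an irreducible $\mathfrak g$-submodule of $W_n$, and regard its weight $\lambda_n$ as an element of $\mathfrak g$. Then $\nabla_{\lambda_n}x_n=|\lambda_n|^2x_n$, and the formula for the Casimir eigenvalue gives $R_n^2=|\lambda_n|^2+O(|\lambda_n|)$. Therefore
$$ \sum_i\|\nabla_ix_n-\ip{\lambda_n}{Z_i}x_n\|_2^2=R_n^2-|\lambda_n|^2=o(R_n^2) . $$
After passing to a subsequence there are a unit vector $Z\in\mathfrak g$ and a state $\omega$ on the separable algebra $B$ such that
\begin{equation}\label{limit}
\|R_n^{-1}\nabla_ix_n-\ip Z{Z_i}x_n\|_2\to0,\qquad \ip{bx_n}{x_n}\to\omega(b)\quad(b\in B).
\end{equation}

We first show that $\omega$ satisfies the ground state condition
\begin{equation}\label{ground}
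\omega(v^*\nabla_Zv)\geq0\qquad(v\in B_F).
\end{equation}
We may assume that $\|v\|\leq1$. From the identity
$$ (\Delta-R_n^2)(vx_n)=(\Delta v)x_n+2\sum_i(\nabla_iv)(\nabla_ix_n) $$
we see that the vectors $w_n=R_n^{-1}(\Delta-R_n^2)(vx_n)$ are bounded in $L^2(B)$, and that the real numbers $\ip{w_n}{vx_n}$ converge to $2\omega(v^*\nabla_Zv)$. Let $\eta>0$. Our choice of $W_n$ implies that $\|\Pi_{R_n-\eta}(vx_n)\|_2\to0$, while on the orthogonal complement of $B(R_n-\eta)$ we have $R_n^{-1}(\Delta-R_n^2)\geq-2\eta$. The limit is thus at least $-2\eta$, which proves (\ref{ground}).

Now apply (\ref{ground}) to $v=\alpha_g(x_n^*)$. Since $\nabla_i(x^*)=-(\nabla_ix)^*$, this yields
$$ \sum_i\ip{\Ad(g^{-1})Z}{Z_i}\,\omega\big(\alpha_g(x_n(\nabla_ix_n)^*)\big)\leq0 . $$
Set $\chi(g)=\ip{\Ad(g^{-1})Z}Z$ and $f_i(g)=(1+\chi(g))\ip{\Ad(g^{-1})Z}{Z_i}$. The $f_i$ are trigonometric polynomials, so there are an $r$ and elements $b_i\in B(r)$ with $\omega\circ\alpha(f_i)=\tau(b_i\,\cdot\,)$. Multiplying the last inequality by $1+\chi(g)\geq0$ and integrating, we get $\sum_i\ip{b_ix_n}{\nabla_ix_n}\leq0$. By (\ref{limit}) it follows that $\omega(b)\leq0$, where $b=\sum_i\ip Z{Z_i}b_i$.

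On the other hand $\tau(b\,\cdot\,)=\omega\circ\alpha(f)$ with $f=\chi+\chi^2$. The functions $\chi$ and $f$ are positive definite, and so $\alpha(f)$ is a positive operator on $L^2(B)$, having $1$ as an eigenvector with eigenvalue $\int f\geq\int\chi^2>0$. Let $w$ be the self-adjoint element of $B(r)$ for which $\omega=\tau(w\,\cdot\,)$ on $B(r)$. Then $\tau(w)=1$ and
$$ \omega(b)=\tau(bw)=\omega(\alpha(f)w)=\ip{\alpha(f)w}w\geq\int f\,dg>0 , $$
a contradiction.
\end{proof}

We fix such an $m$ for the rest of the subsection.

\begin{lemma}\label{L-square}
There is a $C$ such that, for every derivation $D:B_F\to B$, every $r\geq0$, and every orthonormal basis $(x_i)$ of $B(r)$, both $\sum_iD(x_i)^*D(x_i)$ and $\sum_iD(x_i)D(x_i)^*$ have norm at most $C\kappa^2(1+r)^2d_B(r)$, where $\kappa$ is the norm of $D|_{B(m)}$ for the $C^*$-norm.
\end{lemma}

\begin{proof}
Let $\sigma$ be a state on $B$ with GNS space $\mathcal H$ and cyclic vector $\xi$. Represent $B$ on $L^2(G,\mathcal H)$ by $(u\zeta)(g)=\alpha_g(u)\zeta(g)$, and define $V:B_F\to L^2(G,\mathcal H)$ by $(Vx)(g)=D(\alpha_g(x))\xi$. Since $\sigma\circ E=\tau$, the Leibniz rule gives
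\begin{equation}\label{Leibniz}
\|V(ux)-uVx\|\leq\kappa\|x\|_2\qquad(u\in B(m),\ \|u\|\leq1).
\end{equation}
The form $q(x,y)=\ip{Vx}{Vy}$ is $G$-invariant, so that distinct isotypic subspaces are orthogonal for it. Let $t(r)$ be the norm of $V$ on $(B(r),\|\cdot\|_2)$. By (\ref{PP}) we have $t(m)\leq\kappa c(m)^{1/2}$.

Let $r>m$, and write $t=t(r)$ and $s=t(r-1/m)$. The top eigenspace of $q$ on $B(r)$ contains an irreducible invariant subspace $W$, and $q(x,\cdot)=t^2\ip x\cdot$ on $B_F$ for $x\in W$. If $|W|\leq m$ then $t\leq t(m)$. Otherwise take $x$ and $u$ as in Lemma~\ref{L-descent} and set $y=\Pi_{|W|-1/m}(ux)$. Then
$$ q(x,u^*y)=t^2\ip{ux}y=t^2\|y\|_2^2,\qquad q(ux,y)=q(y,y)\leq s^2\|y\|_2^2 . $$
Comparing each of these with $\ip{uVx}{Vy}$ by means of (\ref{Leibniz}), we find that they differ by at most $\kappa(t+s)\|y\|_2$. As $\|y\|_2\geq1/m$, it follows that $t\leq s+m\kappa$. By induction $t(r)\leq\kappa(c(m)^{1/2}+m^2r)$ for all $r$.

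The sum $\sum_iD(x_i)^*D(x_i)$ is unchanged when $(x_i)$ is replaced by the orthonormal basis $(\alpha_g(x_i))$, and hence
$$ \sigma\Big(\sum_iD(x_i)^*D(x_i)\Big)=\sum_iq(x_i,x_i)\leq d_B(r)t(r)^2 . $$
Since $\sigma$ was arbitrary this gives the first bound. The second is the first applied to the derivation $x\mapsto D(x^*)^*$ and the orthonormal basis $(x_i^*)$.
\end{proof}

To pass from sums of squares to individual elements we need a doubling property.

\begin{lemma}\label{L-doubling}
There is a $C$ such that $d_B(2r)\leq Cd_B(r)$ for all $r>0$.
\end{lemma}

\begin{proof}
We claim that the trace of $\alpha(f)$ on $L^2(B)$ is nonnegative for every smooth $f\geq0$. As $d_B$ grows polynomially, by taking partial Fourier sums and adding small constants we may assume that $f$ is a trigonometric polynomial. Then $\alpha(f)=\sum_kb_k\tau(b_k'\,\cdot\,)$, a finite sum with $b_k,b_k'$ in some $B(s)$, and its trace is $\sum_k\tau(b_kb_k')$. Let $(y_i)$ be an orthonormal basis of $B(R)$. Since $\alpha(f)$ is completely positive,
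$$ 0\leq\sum_{i,j}\tau\big(y_i^*\,\alpha(f)(y_iy_j^*)\,y_j\big)=\sum_k\Tr(\Pi_Rb_k\Pi_Rb_k'\Pi_R) , $$
where $B$ acts on $L^2(B)$ by left multiplication. By (\ref{frame}) we have $\Tr(\Pi_Rb_kb_k'\Pi_R)=d_B(R)\tau(b_kb_k')$, while $(1-\Pi_R)b_k'\Pi_R$ has rank at most $d_B(R)-d_B(R-s)$. Polynomial growth provides a sequence $R\to\infty$ along which $d_B(R-s)/d_B(R)\to1$. Dividing by $d_B(R)$ and taking the limit proves the claim.

A bi-invariant metric has nonnegative Ricci curvature, and so by the Li--Yau inequality \cite{LY} the function $t\mapsto t^{d/2}h_t(g)$ is nondecreasing. Applying the claim to $2^{d/2}h_{2t}-h_t$, we see that $\Theta(t)=\Tr e^{-t\Delta}$ satisfies $\Theta(t)\leq2^{d/2}\Theta(2t)$. For $t=(d+1)/r^2$ we thus have
$$ \Theta(2t)\leq d_B(r)+e^{-tr^2}\Theta(t)\leq d_B(r)+\tfrac12\Theta(2t) , $$
whence $d_B(2r)\leq e^{8(d+1)}\Theta(2t)\leq2e^{8(d+1)}d_B(r)$.
\end{proof}

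\begin{proposition}\label{P-ergodic}
There is a $C$ such that $\|D|_{B(r)}\|\leq Cr\|D|_{B(m)}\|$ for every derivation $D:B_F\to B$ and every $r\geq1$.
\end{proposition}

\begin{proof}
We use a reproducing formula of de la Vall\'ee Poussin type. Let $a\in B(r)$, and let $(x_i)$ and $(y_j)$ be orthonormal bases of $B(2r)$ and $B(r)$. The scalar matrix $M_{ij}=\ip{ay_j}{x_i}$ has norm at most $\|a\|$, and since $ay_j\in B(2r)$ we have by (\ref{frame})
$$ d_B(r)a=\sum_jay_jy_j^*=\sum_{i,j}x_iM_{ij}y_j^* . $$
Therefore
$$ d_B(r)D(a)=\sum_{i,j}D(x_i)M_{ij}y_j^*+\sum_{i,j}x_iM_{ij}D(y_j^*) . $$
Each sum is the product of a row, the matrix $M$, and a column. By (\ref{frame}) and Lemma~\ref{L-square} each has norm at most $C\kappa r\,d_B(2r)^{1/2}d_B(r)^{1/2}\|a\|$, and Lemma~\ref{L-doubling} finishes the proof.
\end{proof}

\subsection{Finite-dimensional fixed point algebras}

\begin{proposition}\label{P-Bernstein}
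Suppose that $B$ is unital and $B^G$ is finite-dimensional. Then every $B(r)$ is finite-dimensional, and there are $r_0$ and $C$ such that
$$ \|D|_{B(r)}\|\leq Cr\|D|_{B(r_0)}\| $$
for every derivation $D:B_F\to B$ and every $r\geq1$.
\end{proposition}

\begin{proof}
Write $1$ as a finite sum of minimal projections of $B^G$. It suffices to consider $eB(r)f$ for two of these projections $e,f$. The action on $eBe$ is ergodic, $b\mapsto eD(b)e$ is a derivation on $eB_Fe$, and
$$ D(b)=D(e)b+eD(b)e+bD(e)\qquad(b\in eB_Fe). $$
Thus the case $e=f$ follows from Proposition~\ref{P-ergodic}. In general, if $eB_Ff\neq0$, take a basis $(x_l)$ of a nonzero finite-dimensional invariant subspace of it which is orthonormal for an invariant inner product. Then $\sum x_l^*x_l$ is a nonzero fixed element of $fBf$, and after scaling it equals $f$. Every $y\in eB(r)f$ can now be written as $\sum_l(yx_l^*)x_l$, where $yx_l^*\in eB(r+s)e$ for some $s$ independent of $r$. Both assertions follow from this expression and the Leibniz rule.
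\end{proof}

An operator $\delta$ is {\em conservative} if $\|a+\lambda\delta(a)\|\geq\|a\|$ for all real $\lambda$ and all $a$ in its domain, that is, if both $\delta$ and $-\delta$ are dissipative.

\begin{corollary}\label{C-conservative}
If $B$ is unital and $B^G$ is finite-dimensional then every $^*$-derivation $\delta:B_F\to B$ is conservative.
\end{corollary}

\begin{proof}
Let $a\in B(r)$ with $\|a\|=1$, set $b=a^*a$, and choose a state $\omega$ with $\omega(b)=1$. Then $\omega(bx)=\omega(xb)=\omega(x)$ for all $x\in B$. For the Chebyshev polynomial $T_n$ we consequently have
$$ \omega(\delta(T_n(b)))=T_n'(1)\,\omega(\delta(b))=n^2\omega(\delta(b)) . $$
But $T_n(b)$ lies in the unit ball of $B(2nr)$, so that the left side is $O(n)$ by Proposition~\ref{P-Bernstein}. Hence $2\re\omega(a^*\delta(a))=\omega(\delta(b))=0$, and $\|a+\lambda\delta(a)\|\geq\re\omega(a^*(a+\lambda\delta(a)))=1$.
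\end{proof}

\section{Approximate integration}\label{S-approx}

We now produce approximate solutions of the equation $\dot b=\delta(b)$ when the fixed point algebra is finite-dimensional. It will be important later that they are given by formulas which make sense for every action.

\begin{notation}\label{N-formulas}
Let $\mathcal P$ be the free unital algebra over $\mathbb Q(\sqrt{-1})$ on two families of symbols indexed by the rationals $s\geq0$. Whenever $\delta$ is a Lipschitz vector field on a $C^*$-algebra $A$, we let $\mathcal P$ act on $A_F$ by interpreting these symbols as $\Pi_s$ and $\Pi_s\delta$. We denote by $\mathcal S$ the countable set of polynomials $S(t)$ with coefficients in $\mathcal P$ and $S(0)=1$, and for $S\in\mathcal S$ we write
$$ R_S(t)=\dot S(t)-\delta S(t):A_F\to A . $$
\end{notation}

The next proof follows the Littlewood--Paley treatment of transport equations (see \cite[Chap.\ 3]{BCD}), with Proposition~\ref{P-Bernstein} supplying the commutator estimate.

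\begin{proposition}\label{P-finite}
Let $B$ be unital with $B^G$ finite-dimensional, and let $\delta$ be a Lipschitz vector field on $B$. For all $r,\eta>0$ there is an $S\in\mathcal S$ such that
$$ \|Q_nR_S(t)x\|\leq\eta\,2^{-n/4}\|x\| $$
for all $x\in B(r)$, $n\geq0$, and $t\in[0,1]$.
\end{proposition}

\begin{proof}
It is enough to find such an $S$ for a single $x\in B_F$ of norm one, since we may then apply the result to a finite direct sum of copies of $B$ and an element whose coordinates form a basis of $B(r)$.

Set $\delta^g=\alpha_g\delta\alpha_g^{-1}$. The Lipschitz condition shows that the derivation $\delta^g-\delta$ has norm at most $C\ell(g)$ on the finite-dimensional space $B(r_0)$. By Proposition~\ref{P-Bernstein} we therefore have, for $s\geq1$,
\begin{equation}\label{order}
\|\delta|_{B(s)}\|\leq Cs,\qquad\|(\delta^g-\delta)|_{B(s)}\|\leq Cs\,\ell(g).
\end{equation}
In view of (\ref{Jackson}) we can extend $\delta$ to $D(\Delta)$ by $\delta b=\sum_j\delta Q_jb$. This extension is conservative by Corollary~\ref{C-conservative}, and $\|\delta b\|\leq C(2^n\|b\|+2^{-n}\|\Delta b\|)$ for all $n\geq0$, so that it is $\Delta$-bounded with relative bound zero.

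Write $P_n=\alpha(p_n)$. For $y\in B(2^{j+1})$ we have
$$ [P_n,\delta]y=\int p_n(g)(\delta^g-\delta)\alpha_g(y)\,dg , $$
and so $\|[P_n,\delta]y\|\leq C2^{j-n}\|y\|$ by (\ref{kernel}) and (\ref{order}). If $y=Q_jb$ with $j\geq n+3$, then $P_ny=P_{j-2}y=0$ and $P_n=P_nP_{j-2}$, so that $[P_n,\delta]y=P_n[P_{j-2},\delta]y$, which has norm at most $C\|y\|$. Setting $|b|=\sup_j2^{j/2}\|Q_jb\|$ and summing over $j$, we obtain
\begin{equation}\label{commutator}
\|[P_n,\delta]b\|+\|[Q_n,\delta]b\|\leq C2^{-n/2}|b|\qquad(b\in D(\Delta)).
\end{equation}

Let $\mathcal V_0$ be the complex linear span of $\mathcal Px$ and $\mathcal V$ its closure. Since $\mathcal V_0$ is invariant under the eigenprojections of $\Delta$, both spaces are invariant under $P_n$ and $e^{-t\Delta}$, and by finite-dimensionality $P_n\mathcal V=P_n\mathcal V_0$. As $\delta b=\lim_n\lim_kP_k\delta P_nb$, the operator $\delta$ maps $\mathcal V\cap D(\Delta)$ into $\mathcal V$. Recall that if to the generator of a contraction semigroup one adds a dissipative operator of relative bound less than one, the sum generates a contraction semigroup and has the same domain \cite[Thm.\ III.2.7]{EN}. Thus for each $\varepsilon>0$ the operator $\delta-\varepsilon\Delta$ generates a contraction semigroup on $\mathcal V$. Let $b(t)$ be the orbit of $x$. It is continuous for the graph norm of $\Delta$, and hence for $|\cdot|$. From
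$$ \frac{d}{dt}Q_nb=(\delta-\varepsilon\Delta)Q_nb+[Q_n,\delta]b , $$
Duhamel's formula, and (\ref{commutator}) we get $|b(t)|\leq|x|+C\int_0^t|b(s)|\,ds$. By Gronwall's inequality $|b(t)|$ is bounded on $[0,1]$ independently of $\varepsilon$.

Take $k$ large enough that $P_kx=x$ and set $a(t)=P_kb(t)$. Then $a(0)=x$ and
$$ \dot a-\delta a=[P_k,\delta]b-\varepsilon\Delta P_kb . $$
For $n\leq k+1$ it follows that $\|Q_n(\dot a-\delta a)\|\leq C(2^{-k/2}+\varepsilon4^k)$. For $n\geq k+2$ we have $Q_n(\dot a-\delta a)=-[Q_n,\delta]P_kb$, which has norm at most $C2^{-n/2}$. Here $C$ does not depend on $k$ or $\varepsilon$. Choosing first $k$ large and then $\varepsilon$ small, we can arrange that $\|Q_n(\dot a-\delta a)\|\leq\frac12\eta2^{-n/4}$ on $[0,1]$ for all $n$.

Finally, $\dot a$ is a continuous path in a finite-dimensional subspace of $\mathcal V_0$, and so $\dot a(t)=\sum_l\gamma_l(t)S_lx$ for finitely many $S_l\in\mathcal P$ and continuous functions $\gamma_l$. On the span of $x$ and the $S_lx$ the seminorm $y\mapsto\sup_n2^{n/4}(\|Q_ny\|+\|Q_n\delta y\|)$ is finite by (\ref{Jackson}). We may therefore take
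$$ S(t)=1+\sum_l\Big(\int_0^t\tilde\gamma_l(s)\,ds\Big)S_l , $$
where the $\tilde\gamma_l$ are polynomials over $\mathbb Q(\sqrt{-1})$ sufficiently close to the $\gamma_l$ on $[0,1]$.
\end{proof}

\section{Passage to the bidual}\label{S-bidual}

\begin{notation}
For an action on $A$ we identify $A(r)^{**}$ with the weak$^*$ closure of $A(r)$ in $A^{**}$, and we denote by $A^+$ the norm closure of $\bigcup_rA(r)^{**}$.
\end{notation}

This is a $C^*$-algebra. Since $g\mapsto\alpha_g|_{A(r)}$ is norm continuous, $\alpha^{**}$ restricts to a strongly continuous action on $A^+$, and the maps $E$, $\Pi_r$, $P_n$ for this action are the restrictions of the biduals of those for $A$. In particular $A^+(r)=A(r)^{**}$, and the fixed point algebra is the von Neumann algebra $(A^G)^{**}$. The latter contains the unit of $A^{**}$, as $A^G$ contains an approximate unit for $A$.

Let $\delta$ be a Lipschitz vector field on $A$. By Proposition~\ref{P-bounded} we can take the biduals of the maps $\delta|_{A(r)}$. By separate weak$^*$ continuity of multiplication these define a $^*$-derivation $\delta^+$ on $(A^+)_F$. For $\lambda>0$ the set
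$$ \mathcal K_\lambda=\{y\in A^{**}:\|\alpha_g^{**}(y)-y\|\leq\lambda\ell(g),\ \|y-P_n^{**}y\|\leq\lambda2^{-n}\text{ for all }g,n\} $$
is convex, weak$^*$ closed, and contained in $A^+$. By Proposition~\ref{P-bounded} and (\ref{Jackson}), $\delta$ maps the unit ball of $A(r)$ into some $\mathcal K_\lambda$. The same is then true of $\delta^+$ on $A^+(r)$, so that $\delta^+$ is a Lipschitz vector field on $A^+$.

For the remainder of the paper we fix $A$ and $\delta$, and we set $X=A^+$ and $N=X^G$.

\subsection{The restriction to the fixed point algebra}

We will need two theorems about von Neumann algebras. The first is due to Christensen and Evans \cite[Thm.\ 2.1]{CE}. Let $N$ act on $\mathcal H$, let $\rho$ be a normal representation of $N$ on $\mathcal H'$, and let $D:N\to\mathcal B(\mathcal H,\mathcal H')$ be a bounded linear map with $D(ab)=D(a)b+\rho(a)D(b)$ and $D(a)^*D(b)\in N$ for all $a,b\in N$. Then $D(a)=Ta-\rho(a)T$ for some $T$ in the ultraweakly closed span of $D(N)N$.

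The second is the weak relative Dixmier property, proved by Marrakchi \cite{Mar}. If $N\subset M$ is an inclusion of von Neumann algebras with a faithful normal conditional expectation, then for each $y\in M$ the weak$^*$ closed convex hull of $\{uyu^*:u\in N\text{ unitary}\}$ meets $N'\cap M$.

\begin{proposition}\label{P-inner}
There is an $h\in X$ with $h^*=-h$ and $L(h)<\infty$ such that $\delta^+(a)=[h,a]$ for all $a\in N$.
\end{proposition}

\begin{proof}
Represent $N$ faithfully and normally on $\mathcal H$, and form $\mathcal H'=X\otimes_N\mathcal H$ using $E$. An element $x\in X(r)$ defines the operator $\hat x:\xi\mapsto x\otimes\xi$, and $\hat x^*\hat y=E(x^*y)\in N$. The $N$-bimodule map $x\mapsto\hat x$ is bounded below by (\ref{PP}) and is weak$^*$ continuous on bounded sets, so that its range is ultraweakly closed. Applying the Christensen--Evans theorem to the derivation $\Pi_r\delta^+|_N$, we obtain $h_r\in X(r)$ with $\Pi_r\delta^+(a)=[h_r,a]$ for $a\in N$.

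Next consider the weak$^*$ closed left ideal $J=\{y\in A^{**}:E^{**}(y^*y)=0\}$. If $(x_i)$ is an orthonormal basis of a finite-dimensional invariant subspace of $A$ for an invariant inner product, then $\sum E^{**}(x_i^*ax_i)=\sum x_i^*E^{**}(a)x_i$ for $a\in A$, and hence for $a\in A^{**}$. Thus $JA_F\subset J$, and so $J=(1-s)A^{**}$ for a central projection $s$. By (\ref{PP}) multiplication by $s$ is injective on $X(r)$, and in particular on $N$. It follows that $y\mapsto sE^{**}(y)$ is a faithful normal conditional expectation of $sA^{**}$ onto $sN$. Marrakchi's theorem and the injectivity just noted show that the weak$^*$ closed convex hull of $\{uh_ru^*:u\in N\text{ unitary}\}$ in $X(r)$ contains an element commuting with $N$.

Let $\mathcal K$ be the weak$^*$ closed convex hull in $A^{**}$ of the elements $\delta^+(u)u^*$ for unitary $u\in N$. It is compact, consists of skew-adjoint elements, and lies in some $\mathcal K_\lambda$. Since $\Pi_r(\delta^+(u)u^*)=h_r-uh_ru^*$, the previous paragraph shows that
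$$ \{h\in\mathcal K:\Pi_r([h,a]-\delta^+(a))=0\text{ for all }a\in N\} $$
is nonempty. These sets are weak$^*$ compact and decrease with $r$, and any $h$ in their intersection will do.
\end{proof}

We fix such an $h$ and set $\delta_0=\delta^+-\ad h$. This is a Lipschitz vector field on $X$ which vanishes on $N$.

\subsection{Minimal projections}

In order to have minimal projections at our disposal we repeat the construction and set $Y=X^+$, so that $Y^G=N^{**}$. We regard $X$ and $N$ as $C^*$-subalgebras of $Y$ and $N^{**}$. The Lipschitz vector field $\delta_0^+$ extends $\delta_0$ and vanishes on $N^{**}$, and so it is an $N^{**}$-bimodule map.

A projection in $N^{**}$ will be said to have {\em rank} $k$ if it is a sum of $k$ orthogonal minimal projections. The projections of finite rank are upward directed. If $p$ is one of them then $pYp$ has finite-dimensional fixed point algebra, and $\delta_0^+$ restricts to a Lipschitz vector field on it.

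\begin{lemma}\label{L-rank}
If $f$ is a minimal projection of $N^{**}$ and $y\in Y(r)f$, then $py=y$ for some projection $p\in N^{**}$ of rank at most $c(r)^2$.
\end{lemma}

\begin{proof}
Set $b=E(yy^*)$ and $c=c(r)$. Suppose that $p_1,\dots,p_k\in N^{**}$ are orthogonal projections commuting with $b$ such that each $p_ib$ is nonzero. Put $y_i=\|p_ib\|^{-1/2}p_iy$ and $w=\sum y_i$. Then $\|E(y_iy_i^*)\|=\|E(ww^*)\|=1$, so that by (\ref{PP}) we have $\|w\|^2\leq c$ and $\|E(y_i^*y_i)\|\geq\|y_i\|^2/c\geq1/c$. Each $E(y_i^*y_i)$ is a positive multiple of $f$ and their sum is $E(w^*w)$. Hence $k/c\leq c$.

Let $p$ be the support of $b$. We have shown that a maximal Abelian $^*$-subalgebra of $pN^{**}p$ containing $b$ has dimension at most $c^2$, and so $p$ has rank at most $c^2$. Finally $(1-p)y=0$ because $E$ is faithful.
\end{proof}

\begin{lemma}\label{L-norming}
For $y\in X$ we have $\|y\|=\sup_p\|pyp\|$, where $p$ ranges over the projections of finite rank in $N^{**}$.
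\end{lemma}

\begin{proof}
As $E$ is faithful, the GNS representations of $X$ for the states $\omega\circ E$, with $\omega$ a pure state of $N$, form a faithful family. Extend one of them normally to $X^{**}$. Its cyclic vector $\xi$ is fixed by the support $f$ of $\omega$, which is a minimal projection of $N^{**}$. By Lemma~\ref{L-rank} each of the vectors $x\xi=xf\xi$ with $x\in X_F$ is fixed by a projection of finite rank. Since these vectors are dense the lemma follows.
\end{proof}

Let $\hat N$ be the spectrum of $N$ as a $C^*$-algebra. For $j\in\hat N$ let $z_j\in N^{**}$ be the central cover of the irreducible representation $j$. Thus $z_jN^{**}$ is a type I factor, and every minimal projection of $N^{**}$ lies under exactly one $z_j$.

\begin{definition}
Fix $r$. We call $i,j\in\hat N$ {\bf adjacent}, and write $i\sim j$, if $z_iY(r)z_j\neq0$. This relation is symmetric. We call $y\in Y$ {\bf banded} if for every $j$ we have
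$$ yz_j=\sum_{i\sim j}z_iyz_j\qquad\text{and}\qquad z_jy=\sum_{i\sim j}z_jyz_i . $$
\end{definition}

\begin{lemma}\label{L-banded}
Each $j\in\hat N$ is adjacent to at most $\nu=c(r)^2$ points. The range of any $N^{**}$-bimodule map from $Y(r)$ to $Y$ consists of banded elements. If $y\in X$ is banded then $\|y\|\leq\nu\sup_j\|yz_j\|$.
\end{lemma}

\begin{proof}
Let $f\leq z_j$ be a minimal projection. Since $z_j$ is a sum of projections equivalent to $f$, we have $i\sim j$ if and only if $z_iY(r)f\neq0$. Applying Lemma~\ref{L-rank} to a sum of nonzero elements of these spaces for distinct $i$ gives the first assertion. For $x\in Y(r)$ the same lemma shows that $xf=\sum_{i\sim j}z_ixf$. Summing over $f$ and taking adjoints we see that elements of $Y(r)$ are banded, and this property is preserved by bimodule maps. Finally, if $y$ is banded and $p$ has finite rank, then $pyp$ is a finite operator matrix $(pz_iyz_jp)_{i,j}$ with at most $\nu$ nonzero entries in each row and column. The last assertion thus follows from Schur's test and Lemma~\ref{L-norming}.
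\end{proof}

\section{Generation of automorphism groups}\label{S-generation}

We retain the notation of the previous section.

\begin{proposition}\label{P-conservative}
The derivations $\delta_0$ and $\delta$ are conservative.
\end{proposition}

\begin{proof}
For $\delta_0$ this follows by applying Corollary~\ref{C-conservative} in each corner $pYp$ with $p$ of finite rank and using Lemma~\ref{L-norming}. For $x,y\in X_F$ and real $\lambda$ we therefore have $\|x+\lambda y\|\leq\|(1-\lambda\delta_0)(x+\lambda y)\|$, and so
$$ \|x\|\leq\|x+\lambda\delta_0x\|\leq\|x\|+2|\lambda|\,\|y-\delta_0x\|+\lambda^2\|\delta_0y\| . $$
As $X_F$ is dense, this shows that $\|x+\lambda\delta_0x\|=\|x\|+o(\lambda)$ as $\lambda\to0$. Now $e^{\lambda h}$ is unitary and
$$ x+\lambda\delta^+x=e^{\lambda h}(x+\lambda\delta_0x)e^{-\lambda h}+O(\lambda^2) . $$
Hence the convex function $\lambda\mapsto\|x+\lambda\delta^+x\|$ has derivative zero at $0$, and so attains its minimum there. Thus $\delta^+$ and its restriction $\delta$ are conservative.
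\end{proof}

\begin{proposition}\label{P-patching}
Let $x\in X_F$ and $\varepsilon>0$. There is a net of central projections $q\in N$, increasing to $1$ in $N$, such that for each $q$ there is a polynomial $b(t)$ with coefficients in $X_F$ satisfying
$$ b(0)=xq,\qquad\|\dot b(t)-\delta_0b(t)\|\leq\varepsilon\quad(0\leq t\leq1). $$
\end{proposition}

\begin{proof}
We may assume that $\|x\|\leq1$. Fix $r$ with $x\in X(r)$, and define adjacency and $\nu$ using this $r$. Let $k=4d+2$, and let $\eta>0$, to be specified at the end. Interpreting Notation~\ref{N-formulas} with respect to $\delta_0$ and $\delta_0^+$, for $S\in\mathcal S$ we set
$$ y_n^S(t)=Q_nR_S(t)x\in X,\qquad a_n^S(t)=E\big((y_n^S(t)^*y_n^S(t))^k\big)\in N . $$
The operators $R_S(t)$ and $Q_nR_S(t)$ are $N^{**}$-bimodule maps on $Y(r)$, so that $R_S(t)x$ and $y_n^S(t)$ are banded. Define
$$ F_S=\{j\in\hat N:\|a_n^S(t)z_j\|\leq(\eta2^{-n/4})^{2k}\text{ for all }n\geq0\text{ and }t\in[0,1]\} . $$
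This set is closed, because for $a\in N$ the function $j\mapsto\|az_j\|$ is lower semicontinuous on $\hat N$ \cite[3.3.2]{Dix}.

{\em Step 1: the sets $F_S$ cover $\hat N$.} Let $j\in\hat N$, and let $I$ be the finite set of points which can be joined to $j$ by a chain of at most $2k$ adjacencies. Choose a minimal projection $f_i\leq z_i$ for each $i\in I$, and set $p=\sum f_i$ and $B=pYp$. The completely bounded norm of a linear map on $B(r)$ is at most $\dim B(r)$ times its norm. By Proposition~\ref{P-finite} we can therefore find $S\in\mathcal S$ such that the maps $T=Q_nR_S(t)$ satisfy
$$ \|T|_{B(r)}\|_{\mathrm{cb}}\leq\nu^{-1}\eta2^{-n/4} $$
for all $n$ and all $t\in[0,1]$.

Write $y=y_n^S(t)=Tx$ and let $i,i'\in I$. Projections of finite rank under $z_i$ and $z_{i'}$ have the form $\sum v_lv_l^*$ and $\sum w_{l'}w_{l'}^*$, for partial isometries in $N^{**}$ with initial projections $f_i$ and $f_{i'}$, respectively. The corresponding compression of $y$ has the same norm as the matrix $(T(v_l^*xw_{l'}))_{l,l'}$, and $(v_l^*xw_{l'})_{l,l'}$ is a matrix over $B(r)$ of norm at most one. Hence $\|z_iyz_{i'}\|\leq\nu^{-1}\eta2^{-n/4}$. With $z=\sum_{i\in I}z_i$, Schur's test gives $\|zyz\|\leq\eta2^{-n/4}$. Since $y$ is banded we have
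$$ (y^*y)^kz_j=\big((zyz)^*(zyz)\big)^kz_j , $$
and applying $E$ we conclude that $j\in F_S$.

{\em Step 2: if $j\in F_S$ then $\|(R_S(t)x)z_j\|\leq C_0\eta$ for $t\in[0,1]$, where $C_0$ depends only on $G$.} Again write $y=y_n^S(t)$. The element $(y^*y)^{k/2}$ belongs to $X(k2^{n+1})$. By Jensen's inequality for states and (\ref{PP}),
$$ \|yz_j\|^{2k}\leq\|z_j(y^*y)^kz_j\|\leq c(k2^{n+1})\,\|a_n^S(t)z_j\|\leq C2^{nd}(\eta2^{-n/4})^{2k} . $$
As $d/2k\leq1/8$ we get $\|y_n^S(t)z_j\|\leq C\eta2^{-n/8}$, and it remains to sum over $n$.

{\em Step 3: every nonzero central projection $q_0\in N$ majorizes a nonzero central projection $q\in N$ such that $\{j:z_j\leq q\}\subset F_S$ for some $S$.} The set $\{j:z_j\leq q_0\}$ is nonempty and open, and $\hat N$ is a Baire space \cite[3.4.13]{Dix}. By Step 1 and the countability of $\mathcal S$, this set has a nonempty open subset contained in some $F_S$. The subset is the spectrum of a nonzero closed ideal $\mathcal I\subset q_0N$, and so
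$$ \|a_n^S(t)u\|\leq(\eta2^{-n/4})^{2k}\|u\|\qquad(u\in\mathcal I). $$
An approximate unit of $\mathcal I$ converges ultraweakly in $N$ to a nonzero central projection $q\leq q_0$. We then have $\|a_n^S(t)q\|\leq(\eta2^{-n/4})^{2k}$ for all $n$ and $t\in[0,1]$, as required.

By Step 3 and Zorn's lemma there are orthogonal central projections $q_\gamma$ with sum $1$ in $N$, and elements $S_\gamma\in\mathcal S$, such that $\{j:z_j\leq q_\gamma\}\subset F_{S_\gamma}$. For a finite set $\Gamma$ of indices put
$$ q=\sum_{\gamma\in\Gamma}q_\gamma,\qquad b(t)=\sum_{\gamma\in\Gamma}(S_\gamma(t)x)q_\gamma . $$
Then $b(0)=xq$, and $\dot b(t)-\delta_0b(t)=\sum_{\gamma\in\Gamma}(R_{S_\gamma}(t)x)q_\gamma$ is a banded element of $X$. Each $z_j$ lies under at most one of the $q_\gamma$ and is orthogonal to the others. By Step 2 and Lemma~\ref{L-banded} the element in question has norm at most $\nu C_0\eta$, and we take $\eta=\varepsilon/(\nu C_0)$.
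\end{proof}

\begin{proposition}\label{P-range}
For all sufficiently large $\mu>0$ the space $(\mu-\delta)(A_F)$ is dense in $A$.
\end{proposition}

\begin{proof}
Let $\varphi\in A^*$ annihilate this space, and extend it normally to $A^{**}$. By weak$^*$ continuity on each $A(r)^{**}$ we have $\varphi\circ\delta^+=\mu\varphi$ on $X_F$. Let $x\in A_F$ with $\|x\|\leq1$, let $\varepsilon>0$, and take $q$ and $b$ as in Proposition~\ref{P-patching}. Since $\delta_0$ is conservative, for $0<t\leq1$ and $\lambda\to0^+$ we have
$$ \|b(t-\lambda)\|\geq\|b(t)-\lambda\delta_0b(t)\|-\lambda\varepsilon-o(\lambda)\geq\|b(t)\|-\lambda\varepsilon-o(\lambda) . $$
The Lipschitz function $\|b(t)\|$ thus has derivative at most $\varepsilon$ almost everywhere, and $\|b(t)\|\leq1+\varepsilon$ on $[0,1]$. Integrating the identity
$$ \frac{d}{dt}\big(e^{-\mu t}\varphi(b)\big)=e^{-\mu t}\varphi\big(\dot b-\delta_0b-[h,b]\big) $$
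over $[0,1]$ we obtain
$$ |\varphi(xq)|\leq\|\varphi\|\Big((1+\varepsilon)\Big(e^{-\mu}+\frac{2\|h\|}\mu\Big)+\frac\varepsilon\mu\Big) . $$
As $q$ increases to $1$ in $N$, the elements $xq$ converge weak$^*$ to $x$ in $A^{**}$. Letting next $\varepsilon\to0$ and taking the supremum over $x$, we arrive at $\|\varphi\|\leq(e^{-\mu}+2\|h\|/\mu)\|\varphi\|$. For large $\mu$ this forces $\varphi=0$.
\end{proof}

\begin{theorem}\label{T-main}
Let a compact Lie group act on a $C^*$-algebra $A$, and let $\delta:A_F\to A$ be a $^*$-derivation such that $L(\delta(a))<\infty$ for all $a\in A_F$. Then $\delta$ is closable, and its closure generates a strongly continuous one-parameter group of $^*$-automorphisms of $A$.
\end{theorem}

\begin{proof}
Apply Propositions~\ref{P-conservative} and \ref{P-range} to $\delta$ and $-\delta$. By the Lumer--Phillips theorem \cite[Thm.\ II.3.15]{EN}, $\delta$ is closable and $\pm\bar\delta$ generate contraction semigroups, so that $\bar\delta$ generates a group $(\beta_t)$ of isometries. The closure $\bar\delta$ is a $^*$-derivation whose domain is a $^*$-subalgebra. Hence $\beta_t$ preserves adjoints, and for $a,b$ in the domain the function $t\mapsto\beta_{-t}(\beta_t(a)\beta_t(b))$ has derivative zero, which shows that $\beta_t$ is multiplicative.
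\end{proof}

As a special case we have the answer to the question of Bratteli and Goodman.

\begin{corollary}
For an action of a compact Lie group on a $C^*$-algebra $A$, every $^*$-derivation from $A_F$ to itself is a pregenerator.
\end{corollary}

Since $A_F$ is dense in the Fr\'echet algebra of smooth elements, Theorem~\ref{T-main} also applies to any $^*$-derivation on that algebra which is continuous into $A$ and has Lipschitz values. Compactness of $G$ has been used throughout, by way of the fixed point algebra and the finite multiplicity theorem, and our arguments do not address the integration of vector fields for noncompact Lie groups. We also do not know whether the Lipschitz condition can be relaxed to the Osgood condition familiar from ordinary differential equations.

\end{document}
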